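\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\G{\mathcal{G}}

\title{A short proof of rainbow Hamiltonicity in\\ randomly coloured randomly perturbed dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph whose minimum degree is at least $dn$, and colour the edges of $G \cup \mathbb{G}(n,p)$ independently and uniformly with $(1+\alpha)n$ colours, where $d, \alpha > 0$ are fixed. Aigner-Horev and Hefetz showed that a rainbow Hamilton cycle appears a.a.s.\ once $p \geq C/n$, for a suitable constant $C = C(d,\alpha)$. We give a short and self-contained proof of this theorem. It consists of a deterministic criterion for rainbow Hamiltonicity, whose two hypotheses are verified by one union bound each. No absorption, coupling, multi-round exposure or concentration inequality is involved, and no earlier Hamiltonicity theorem is assumed.
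\end{abstract}

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n \geq 3$ vertices, and unbalanced complete bipartite graphs show that no smaller fraction of $n$ does. Bohman, Frieze, and Martin~\cite{BFM03} found that linearly many random edges make up for the difference. Write $\G_{d,n}$ for the family of graphs with vertex-set $[n]$ and minimum degree at least $dn$. Their theorem states that if $d > 0$ is fixed and $C$ is large in terms of $d$, then for every $G \in \G_{d,n}$ the {\sl random perturbation} $G \cup \mathbb{G}(n,C/n)$ is asymptotically almost surely (a.a.s., hereafter) Hamiltonian.

Given a {\sl seed} $G \in \G_{d,n}$, let $\mathscr{G}(G,p,r)$ denote the random edge-coloured graph in which the edges of $G \cup \mathbb{G}(n,p)$ receive independent uniform colours from $[r]$. A set of edges, or a subgraph, is {\sl rainbow} if no colour repeats in it. Anastos and Frieze~\cite{AF} showed that $\mathscr{G}(G,C/n,r)$ a.a.s.\ has a rainbow Hamilton cycle when $r \geq (120 - 20\ln d)n$ and $C$ is large. Aigner-Horev and Hefetz~\cite{AH} lowered the number of colours to $(1+\alpha)n$, for any fixed $\alpha > 0$. Their proof combines a rainbow depth-first search, a randomness shift and an absorbing structure, with the edges and colours exposed in many rounds. Katsamaktsis, Letzter, and Sgueglia~\cite{KLS24} later showed that $n$ colours suffice, also in digraphs, and Krueger and Staudinger~\cite{KS26} extended this to all orientations of cycles of all lengths. Both of these stronger results rely on distributive absorption.

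To our knowledge, the shortest proof so far for $(1+\alpha)n$ colours is due to Katsamaktsis, Letzter, and Sgueglia~\cite{KLS25}, and builds on work of McDiarmid~\cite{McD} and of Ferber and Krivelevich~\cite{FK}. It has three parts. An edge-by-edge coupling compares the coloured model with an uncoloured perturbation of a random subgraph of the seed; Chernoff's bound shows that this subgraph has linear minimum degree; and the theorem of Bohman, Frieze, and Martin then supplies the Hamilton cycle.

Our main result is a direct proof of the theorem of Aigner-Horev and Hefetz, which needs none of these three parts.

\begin{theorem} \label{th::main}
Let $d, \alpha > 0$. There is a constant $C := C(d,\alpha)$ such that, for all $G \in \G_{d,n}$, $p \geq C/n$ and $r = (1+\alpha)n$, the graph $\mathscr{G}(G,p,r)$ a.a.s.\ contains a rainbow Hamilton cycle.
\end{theorem}

The idea is to spend the first $n$ colours greedily. This gives a rainbow collection of few disjoint paths covering all vertices, which we view as a Hamilton cycle with few gaps. Each gap is then closed by a single exchange of edges that costs three of the remaining $\alpha n$ colours. So few of these colours are ever spent that every vertex keeps seeing many unused ones, whatever choices were made earlier. Hence the whole construction can be carried out after all edges and colours have been revealed.

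The exchange is a pair of P\'osa rotations~\cite{Posa} followed by a closing edge. In uncoloured form, it and the splitting of two neighbourhoods that precedes it come from the proof of the bipartite-hole theorem of McDiarmid and Yolov~\cite{MY}. Joining the paths of a rainbow path forest by means of reserved colours is an idea used by Alon, Pokrovskiy, and Sudakov~\cite{APS} for properly coloured complete graphs. Property~(R1) below and its verification have close counterparts in~\cite{AH}. Versions of both (R1) and (R2) are among the pseudorandomness conditions of~\cite{KS26}, where they are used to find short rainbow connecting paths. What we add is that, once (R2) is imposed on the surplus colours, these two properties alone yield a rainbow Hamilton cycle.

\begin{remark}
Forgetting the colours in Theorem~\ref{th::main} gives the theorem of Bohman, Frieze, and Martin, so the latter is reproved along the way. Our argument does need $\alpha > 0$, and does not recover the results of~\cite{KLS24, KS26} for exactly $n$ colours.
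\end{remark}

\section{Rainbow Hamilton cycles in pseudorandomly coloured graphs}

This section is entirely deterministic. Let $H$ be a graph with vertex-set $[n]$, and let $\psi : E(H) \to [r]$ be an edge-colouring, where $r > n$. The colours $n+1, \ldots, r$ are called {\em spare}. A vertex {\em sees} a colour if some edge incident with it has that colour. For a positive integer $k$, consider the following two properties.
\begin{itemize}
\item [(R1)] For all disjoint $X, Y \subseteq V(H)$ and all $Z \subseteq [r]$ with $|X| = |Y| = |Z| = k$, some edge of $H$ between $X$ and $Y$ has its colour in $Z$.

\item [(R2)] Every vertex of $H$ sees at least $12k$ distinct spare colours.
\end{itemize}

\begin{proposition} \label{prop::criterion}
If $H$ and $\psi$ satisfy {\rm (R1)} and {\rm (R2)} for some $k \geq 1$, then $H$ contains a Hamilton cycle which is rainbow under $\psi$.
\end{proposition}

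\begin{proof}
Call a set $F \subseteq E(H)$ {\em good} if it is rainbow and is contained in some Hamilton cycle of the complete graph $K_n$ on $V(H)$. We seek a good set of size $n$.

\medskip
\noindent
{\bf The greedy step.} Let $F_0 \subseteq E(H)$ be a maximal rainbow set that has no spare colours and forms vertex-disjoint paths. Counting uncovered vertices as paths, $F_0$ splits $V(H)$ into $n - |F_0|$ paths, and it misses $n - |F_0|$ colours of $[n]$. Suppose that $n - |F_0| \geq 2k$. Pick one end from each of $2k$ of the paths, divide these ends into two $k$-sets $X$ and $Y$, and let $Z$ consist of $k$ of the missing colours of $[n]$. The edge provided by (R1) can be added to $F_0$, contrary to maximality. Thus $|F_0| > n - 2k$. Placing the paths in a cyclic order shows that $F_0$ is good.

\medskip
\noindent
{\bf Closing the gaps.} It now suffices to prove the following.

\begin{claim} \label{cl::exchange}
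If $F$ is good, $|F| < n$, and $F$ has at most $6k$ spare colours, then there is a good set $F'$ with $|F'| > |F|$ and $|F' \setminus F| \leq 3$.
\end{claim}

Indeed, apply the claim repeatedly, starting from $F_0$. After $t < 2k$ applications, the current good set has more than $n - 2k + t$ edges and at most $3t < 6k$ spare colours. So the claim remains applicable until the size reaches $n$.

\begin{proof}[Proof of Claim~\ref{cl::exchange}]
Let $Q = v_1 v_2 \ldots v_n v_1$ be a Hamilton cycle of $K_n$ containing $F$, labelled so that $v_n v_1 \notin F$. Call a spare colour {\em free} if it does not appear on $F$. By (R2), each of $v_1$ and $v_n$ sees at least $6k - 1 \geq 5k$ free colours on edges going to $\{v_2, \ldots, v_{n-1}\}$. Hence we can choose, in turn, sets $I, J \subseteq \{2, \ldots, n-1\}$ of size $2k$ each such that
$$
v_1 v_i \;\; (i \in I) \qquad \textrm{and} \qquad v_n v_j \;\; (j \in J)
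$$
are edges of $H$ with $4k$ distinct free colours, and then a set $Z$ of $k$ further free colours.

Of the sets $I$ and $J$, take the one whose $k$th smallest element is smaller (either one in case of a tie) and keep only its lower half; keep only the upper half of the other set. Now $|I| = |J| = k$, and either $\max I < \min J$ or $\max J < \min I$. Put $\sigma = 1$ in the former case and $\sigma = -1$ in the latter. In both cases, the $k$-sets
$$
X = \{v_{i-1} : i \in I\} \qquad \textrm{and} \qquad Y = \{v_{j+\sigma} : j \in J\}
$$
are disjoint. By (R1), there are $i \in I$ and $j \in J$ for which $v_{i-1} v_{j+\sigma}$ is an edge of $H$ with its colour in $Z$.

Delete $v_n v_1$, $v_{i-1} v_i$ and $v_j v_{j+\sigma}$ from $Q$, and add $v_1 v_i$, $v_n v_j$ and $v_{i-1} v_{j+\sigma}$. The result is again a Hamilton cycle of $K_n$, namely
$$
\begin{array}{ll}
(v_1 \ldots v_{i-1}) \, (v_{j+1} \ldots v_n) \, (v_j \ldots v_i) \, v_1 & \quad \textrm{if } i < j, \\[4pt]
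(v_1 \ldots v_{j-1}) \, (v_{i-1} \ldots v_j) \, (v_n \ldots v_i) \, v_1 & \quad \textrm{if } j < i,
\end{array}
$$
where each bracket is a subpath of $v_1 \ldots v_n$, traversed forwards or backwards. This cycle contains
$$
F' = \big(F \setminus \{v_{i-1} v_i, \, v_j v_{j+\sigma}\}\big) \cup \{v_1 v_i, \, v_n v_j, \, v_{i-1} v_{j+\sigma}\}.
$$
The three added edges lie in $H$ and have three distinct free colours. Therefore $F'$ is good, $|F' \setminus F| = 3$, and $|F'| \geq |F| - 2 + 3$.
\end{proof}

This completes the proof of the proposition.
\end{proof}

\section{Rainbow Hamilton cycles in randomly perturbed graphs}

It remains to check the two properties in $\mathscr{G}(G,p,r)$. The perturbation is responsible for (R1) and the seed for (R2). We use only that $r/n \to 1 + \alpha$, so the rounding of $r$ is immaterial.

\begin{proof}[Proof of Theorem~\ref{th::main}]
Fix $\gamma \in (0,\alpha)$ so small that
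$$
\theta := \left(\frac{e(1+\alpha)}{\gamma}\right)^{\gamma} \left(\frac{1+\gamma}{1+\alpha}\right)^{d} < 1.
$$
This is possible since $\theta$ tends to $(1+\alpha)^{-d} < 1$ as $\gamma \to 0$. Set $k = \lceil \gamma n/12 \rceil$ and $C = 3(1+\alpha)^2 (12/\gamma)^3$, and let $n$ be large, so that $n + 12k \leq r$. Let $H = G \cup \mathbb{G}(n,p)$ and let $\psi$ be its random colouring.

Fix $X$, $Y$ and $Z$ as in (R1). Each of the $k^2$ pairs between $X$ and $Y$ is, independently of the others, an edge of $H$ coloured from $Z$ with probability at least $pk/r$. There are at most $2^n \cdot 2^n \cdot 2^r \leq 8^r$ choices of $(X,Y,Z)$, so (R1) fails with probability at most
\begin{equation} \label{eq::R1}
8^r \left(1 - \frac{pk}{r}\right)^{k^2} \leq 8^r \exp\left(-\frac{Ck^3}{nr}\right) = \left(8 e^{-3 + o(1)}\right)^r = o(1).
\end{equation}

If (R2) fails, then there are a vertex $v$ and a set $S$ of $12k$ spare colours such that all edges of $G$ at $v$, of which there are at least $dn$, have their colours in $[n] \cup S$. The probability of this is at most
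$$
n \binom{r}{12k} \left(\frac{n + 12k}{r}\right)^{dn} \leq n \left(\frac{er}{12k}\right)^{12k} \left(\frac{n + 12k}{r}\right)^{dn} = n \, (\theta + o(1))^n = o(1).
$$

Thus (R1) and (R2) a.a.s.\ both hold, and Proposition~\ref{prop::criterion} yields a rainbow Hamilton cycle.
\end{proof}

\begin{remark}
The proof bounds the failure probability by $e^{-\Omega(n)}$, uniformly in $G$. Moreover, the perturbation need not be random. One may replace $\mathbb{G}(n,p)$ by any fixed graph having at least $Ck^2/n$ edges between every two disjoint $k$-sets. A given triple $(X,Y,Z)$ then violates {\rm (R1)} with probability at most $(1 - k/r)^{Ck^2/n} \leq \exp(-Ck^3/(nr))$, just as in~\eqref{eq::R1}.
\end{remark}

\end{document}
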